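\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\bP{\mathbf{P}}
\def\bC{\mathbf{C}}
\def\bZ{\mathbf{Z}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\Syz{\mathrm{Syz}}
\def\Sym{\mathrm{Sym}}
\def\Pic{\mathrm{Pic}}
\def\rk{\mathrm{rk}\,}
\def\Res{\mathrm{Res}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{The higher syzygy schemes of curves of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51; 13D02}
\keywords{Projective curves, Brill--Noether theory, syzygies, syzygy schemes}

\begin{document}

\begin{abstract}
Aprodu, Bruno and Sernesi gave sufficient conditions for a curve of genus $g\ge 11$ and degree $d\ge 2g+2$ to equal its second syzygy scheme. We prove that a curve of degree $d\ge 2g+2$ equals its $p$--th syzygy scheme whenever $3p\le 3d-5g-4$, unless it is a double cover of a curve of small genus. For $d=2g+2$ the bound is optimal in every genus $g\ge3$. In particular, we determine the second syzygy scheme of every curve of genus $g\ge2$ and degree at least $2g+2$. For a general curve and $d\ge 3g+2$, the equality holds along the whole linear strand.
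\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space and $X\subset\bP V^\vee$ a non--degenerate projective scheme. A $p$--th linear syzygy of $X$ is represented by a tensor $\gamma\in\wedge^pV\otimes V$ whose Koszul differential
\[
\delta(\gamma)=\sum_{j_1<\dots<j_{p-1}}x_{j_1}\wedge\dots\wedge x_{j_{p-1}}\otimes Q_{j_1\dots j_{p-1}}
\]
has all its coefficients $Q_{j_1\dots j_{p-1}}$ in the ideal of $X$. These quadrics are said to be \emph{involved} in $\gamma$. As $\gamma$ varies, they define the \emph{$p$--th syzygy scheme} $\Syz_p(X)\supset X$, a notion going back to M. Green \cite{Gr82}; see also \cite{AN}, \cite{vB}. Thus $\Syz_p(X)=X$ means that $X$ can be recovered from its $p$--th linear syzygies.

\medskip

Aprodu, Bruno and Sernesi studied this equality for $p=2$, first for canonical curves \cite{ABS19}, and then for curves $C$ of genus $g\ge 11$ embedded by a line bundle $L$ of degree $d\ge 2g+2$ \cite{ABS24}. In the latter case they obtain $\Syz_2(C)=C$ when the property $(N_2)$ holds. They also obtain it when $L=K_C+D$ with $D\in C_4$, provided that either $\mathrm{Cliff}(C)\ge2$ and $C$ is not bielliptic, or $C$ is bielliptic and $D$ is general. They note that it fails for hyperelliptic curves of degree $2g+2$. At the other end of the resolution, Kemeny \cite{Ke} showed that, in large degree, the last linear syzygies of a general curve of non--maximal gonality come from a scroll.

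\medskip

In this paper we remove the extra hypotheses of \cite{ABS24}, and we let $p$ grow linearly with the genus. The main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a smooth projective curve of genus $g\ge1$, embedded by a line bundle $L$ of degree $d\ge 2g+2$, and let $p\ge1$ satisfy
\[
3p\le 3d-5g-4.
\]
Then $\Syz_p(C)=C$ as schemes, unless $C$ is a double cover of a curve of genus $h$ with $d\le 2g+p-2h$.
\end{thm}

For $d=2g+2$ the range is $p\le\lceil g/3\rceil$. Neither of the two numerical conditions can be relaxed.

\begin{thm}\label{thm:sharp}
\begin{itemize}
\item[(i)] For every $g\ge3$ there is a trigonal curve of genus $g$ and degree $2g+2$ such that $\Syz_p(C)$ contains a surface for $p=\lceil g/3\rceil+1$. It is not one of the double covers excepted above.
\item[(ii)] Let $\pi:C\to\Gamma$ be a double cover of a curve of genus $h$, and let $2g+2\le d\le 2g+p-2h$. Suppose that either $d\le 2g+p-3h$, or $d$ is larger than a constant depending only on $\pi$. Then $\Syz_p(C)$ contains the lines spanned by the fibres of $\pi$.
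\end{itemize}
\end{thm}

For $p=2$ we get a complete answer.

\begin{cor}\label{cor:p=2}
Let $g\ge2$ and $d\ge2g+2$. Then $\Syz_2(C)=C$, with exactly two exceptions:
\begin{itemize}
\item[(i)] $C$ is hyperelliptic and $d=2g+2$; then $\Syz_2(C)$ is the scroll of the $g^1_2$;
\item[(ii)] $C$ is a plane quartic and $L=2K_C$; then $\Syz_2(C)$ is the Veronese surface.
\end{itemize}
\end{cor}

For a general curve of somewhat larger degree, we determine all the syzygy schemes.

\begin{thm}\label{thm:general}
Let $C$ be a general curve of genus $g\ge3$, and $L$ any line bundle of degree $d\ge3g+2$. Then $\Syz_p(C)=C$ for $1\le p\le d-g-\lfloor (g+3)/2\rfloor$.
\end{thm}

For larger $p$ there are no linear syzygies, by the effective form \cite{NP} of the gonality theorem \cite{EL}. Two points remain open. We do not decide the case of double covers with $2g+p-3h<d\le 2g+p-2h$ when $d$ is small. Nor do we know the best range of $p$ for arbitrary curves when $d$ is much larger than $2g+2$.

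\medskip

Unlike \cite{ABS24}, we do not reduce to the canonical embedding. We show that $C$ is the intersection of the scrolls swept out by its complete pencils of a fixed degree $k\ge(2g+4)/3$. An extra point of this intersection would single out a subdivisor in a member of each pencil, and we estimate in two incompatible ways how much this subdivisor moves. Section \ref{sec:prelim} contains the tools and Section \ref{sec:core} the estimates, which are the core of the paper. Section \ref{sec:existence} provides the pencils. Theorem \ref{thm:sharp} and Corollary \ref{cor:p=2} are proved in Section \ref{sec:excepted}, and Theorem \ref{thm:general} in Section \ref{sec:general}.

\section{Preliminaries}\label{sec:prelim}

We work over $\bC$ and write line bundles additively. Put $K=K_C$, $V=H^0(L)$ and $r=d-g$. For an effective divisor $D$, we denote by $s_D$ its defining section and by $\langle D\rangle\subset\bP V^\vee=\bP^r$ the subspace cut out by $H^0(L-D)$. A \emph{general} point of a variety may be required to avoid countably many proper closed subsets. For standard Brill--Noether theory we refer to \cite{ACGH}.

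\subsection{Syzygy schemes}

We identify $K_{p,1}(C)$ with the kernel of the Koszul differential $\wedge^{p-1}V\otimes I_{C,2}\to\wedge^{p-2}V\otimes I_{C,3}$. Then $\Syz_p(C)$ is defined by the image of the contraction
\[
\phi:K_{p,1}(C)\otimes\wedge^{p-1}V^\vee\to I_{C,2}.
\]

By a \emph{complete pencil} we mean a base point free line bundle $A$ with $h^0(A)=2$. Let $s_0,s_1$ be a basis of $H^0(A)$. The \emph{scroll} $X_A\supset C$ is the scheme defined by the quadrics
\begin{equation}\label{eq:minors}
(s_0u)\cdot(s_1u')-(s_0u')\cdot(s_1u),\qquad u,u'\in H^0(L-A).
\end{equation}
Part (i) of the next lemma is the Green--Lazarsfeld construction \cite[Appendix]{Gr84}; see also \cite{Sch}, \cite{vB}.

\begin{lemma}\label{lem:scroll}
Let $A$ be a complete pencil.
\begin{itemize}
\item[(i)] If $\deg A\le r-p$, then $\Syz_p(C)\subset X_A$ as schemes.
\item[(ii)] Every point of $X_A$ lies in $\langle D\rangle$ for some $D\in|A|$.
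\item[(iii)] If $x\in D\in|A|$ and $x$ is not a base point of $L-A$, then the projective tangent space to $X_A$ at $x$ lies in $\langle D+x\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $h^0(L-A)\ge p+1$. For independent $u_0,\dots,u_p\in H^0(L-A)$ put
\[
\gamma=\sum_i(-1)^i\,s_0u_0\wedge\dots\wedge\widehat{s_0u_i}\wedge\dots\wedge s_0u_p\otimes s_1u_i .
\]
Up to sign, the coefficients of $\delta(\gamma)$ are the quadrics \eqref{eq:minors} of all the pairs $u_i,u_l$.

(ii) At such a point the matrix $(s_au)$ has rank at most one. Hence the point annihilates $s\cdot H^0(L-A)$ for some $0\ne s\in H^0(A)$.

(iii) Take $s_0=s_D$ and $u'(x)\ne0$. For $u\in H^0(L-A-x)$, the differential of \eqref{eq:minors} at $x$ is a non--zero multiple of the linear form $s_0u$.
\end{proof}

In the opposite direction we use a variant of Green's vanishing theorem \cite[3.a.1]{Gr84}.

\begin{lemma}\label{lem:surface}
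Let $S\supset C$ be a smooth surface and $H$ a line bundle on $S$. Suppose that $V$ is identified with a subspace of $H^0(S,H)$ so that the rational map $S\dashrightarrow\bP V^\vee$ induces the given embedding of $C$. If the image $U$ of $I_{C,2}\to H^0(S,2H-C)$ has dimension at most $p-1$, then $\Syz_p(C)$ contains the image of $S$.
\end{lemma}

\begin{proof}
A syzygy gives a Koszul cycle in $\wedge^{p-1}V\otimes U$. Contracting it with $p-1$ general points of $S$ gives a section in $U$. By the cycle condition this section vanishes at the $p-1$ points, so it is zero. Since the points of $S$ span $V^\vee$, the cycle is zero.
\end{proof}

\subsection{Linear relations on moving divisors}

Let $N$ be a line bundle on $C$ and $W\subset H^0(N)$ a subspace. Put $W(-E)=W\cap H^0(N-E)$.

\begin{definition}
A \emph{full relation} of $W$ on an effective divisor $E$ is a linear form on $H^0(N|_E)$ which vanishes on the image of $W$ and does not factor through $H^0(N|_{E'})$ for any $E'<E$.
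\end{definition}

\begin{lemma}\label{lem:relations}
Let $Y\subset C_e$ be an irreducible subvariety such that $W$ has a full relation on the general $E\in Y$. For general $E\in Y$ we have:
\begin{itemize}
\item[(i)] $\dim Y\le e-\dim W(-E)+\dim W(-2E)$;
\item[(ii)] if $W(-2E)\ne0$, then $\dim Y\le e/2$.
\end{itemize}
\end{lemma}

\begin{proof}
On a small polydisc $\Delta\subset Y$ centred at $E$, write $E_\tau=\sum_{i=1}^nm_ix_i(\tau)$ with distinct points $x_i(\tau)$ depending holomorphically on $\tau$. The linear forms vanishing on $W$ form a vector bundle on $\Delta$, so there is a holomorphic family of full relations. In local coordinates and trivializations it reads
\begin{equation}\label{eq:relation}
\sum_{i}\sum_{a<m_i}c_{i,a}(\tau)\,\sigma^{(a)}(x_i(\tau))=0\qquad(\sigma\in W),
\end{equation}
where $c_{i,m_i-1}(0)\ne0$. The functions $\xi_i=x_i(\tau)-x_i(0)$ embed $\Delta$ in $\bC^n$.

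(i) Differentiating \eqref{eq:relation} at $0$ for $\sigma\in W(-E)$, we get
\[
\sum_ic_{i,m_i-1}(0)\,\sigma^{(m_i)}(x_i(0))\,d\xi_i=0 .
\]
Hence $\dim Y\le n-\dim W(-E)+\dim W(-E-E_{\rm red})$. The last term is at most $\dim W(-2E)+e-n$.

(ii) Let $0\ne\sigma\in W(-2E)$ vanish to order $\nu_i$ at $x_i(0)$. Then \eqref{eq:relation} becomes $\sum\varepsilon_i\xi_i^{\mu_i}=0$ on $\Delta$, with units $\varepsilon_i$ and $\mu_i=\nu_i-m_i+1\ge2$. Extend the $\varepsilon_i$ to $(\bC^n,0)$ and absorb them in the coordinates. The function $\Psi=\sum\xi_i^{\mu_i}$ vanishes on $\Delta$ and has an isolated critical point at $0$.

Let $u_1,\dots,u_c$ be coordinates defining $\Delta$, where $c=n-\dim Y$, and write $\Psi=\sum u_av_a$. Since $d\Psi(0)=0$, all the $v_a$ vanish at $0$. The locus $\{u=v=0\}$ consists of critical points and has dimension at least $n-2c$. Thus $2c\ge n$, and $\dim Y\le n/2\le e/2$.
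\end{proof}

\subsection{Families of pencils}

A \emph{family of pencils} of degree $e$ is an irreducible component $Z$ of the open set of complete pencils in $W^1_e(C)$. Let $\widetilde Z\subset C_e$ be the union of the linear systems $|A|$, $A\in Z$, and put
\[
t=\dim\widetilde Z=\dim Z+1\ge 2e-g-1 .
\]
Let $A\in Z$ be general, with associated map $f:C\to\bP^1$. For a subspace $U\subset H^0(N)$, let $\rk U$ be the dimension of its span over the field $\bC(f)$. This is also the dimension of the image of $U$ in $H^0(N|_D)$ for general $D\in|A|$. In particular, $\rk H^0(N)=h^0(N)-h^0(N-A)$.

Let $\Pi\subset H^0(K)$ be the annihilator of $T_AZ\subset H^1(\cO_C)$. Its image in $H^0(K|_D)=T_D^\vee C_e$ annihilates $T_D\widetilde Z$. Therefore
\begin{equation}\label{eq:conormal}
\rk\Pi\le e-t .
\end{equation}

We use two known facts. The first is the description of the tangent spaces to Brill--Noether loci \cite[IV.4.2]{ACGH}.
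\begin{itemize}
\item[(P)] At a general member $N$ of an irreducible family of line bundles, the image of the tangent space of the family in $H^1(\cO_C)$ is annihilated by $H^0(N)\cdot H^0(K-N)$.
\end{itemize}
The second is the analogue of Kneser's addition theorem due to Hou, Leung and Xiang \cite{HLX}. For non--zero finite--dimensional subspaces $U,U'$ of a separable field extension, either $\dim UU'\ge\dim U+\dim U'-1$, or $UU'$ is stable under a subfield strictly larger than the ground field. Call $f$ \emph{indecomposable} if no field lies strictly between $\bC(f)$ and $\bC(C)$. We obtain:
\begin{itemize}
\item[(K)] If $f$ is indecomposable and $U,U'$ are non--zero spaces of sections of two line bundles, then $\rk(UU')\ge\min\{e,\ \rk U+\rk U'-1\}$.
\end{itemize}

\begin{lemma}\label{lem:families}
Notation as above.
\begin{itemize}
\item[(i)] If $2t>e$, then $H^0(K-2A)=0$, $t=2e-g-1$, and $f$ is indecomposable.
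\item[(ii)] If $2t=e$ and $3t\le g-1$, then $C$ is a double cover of a curve of genus $t-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $2t\ge e$ and that $f$ factors non--trivially through a map $\pi:C\to\Gamma$ of degree $n\ge2$. The curve $\Gamma$ is irrational, since $h^0(A)=2$. Up to isomorphism $C$ has only countably many maps onto irrational curves, so $\pi$ can be taken independent of $A$, and $\widetilde Z\subset\pi^*\Gamma_{e/n}$. It follows that $n=2$, that $e=2t$, and that a general effective divisor of degree $t$ on $\Gamma$ has $h^0=2$. So $\Gamma$ has genus $t-1$. This shows that $f$ is indecomposable in (i), and that we may assume it is in (ii).

For $D\in|A|$, choose $s\in H^0(A)$ without zeros on $D$. Then $\sigma\mapsto\sum_D\Res(\sigma s/s_D)$ is a full relation of $H^0(K)$ on $D$. Put $w=h^0(K-2A)$. Lemma \ref{lem:relations}(i) gives
\begin{equation}\label{eq:t}
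t\le 2e-g-1+w=\rk H^0(2A).
\end{equation}
If $2t>e$, then $w=0$ by Lemma \ref{lem:relations}(ii). This proves (i).

In (ii) we may assume $t\ge2$. By \eqref{eq:t}, $w\ge g+1-3t>0$. By (P), $H^0(2A)\cdot H^0(K-2A)\subset\Pi$. Now \eqref{eq:conormal}, \eqref{eq:t} and (K) force $\rk H^0(K-2A)=1$. Each further subtraction of $A$ therefore lowers $h^0$ by at most one, and $K-(w+1)A$ is effective. Its degree is at most
\[
2g-2-2t(g+2-3t)=-2(t-1)(g-1-3t)\le0 .
\]
Hence $(w+1)A=K$, which is impossible because $\dim Z\ge1$.
\end{proof}

\section{Curves with a complete pencil of large degree}\label{sec:core}

\begin{definition}
Let $Z$ be a family of pencils. A \emph{family of subdivisors} of $Z$ is an irreducible locally closed set $T\subset Z\times C_m$, with $m\ge2$, which dominates $Z$ and satisfies $h^0(A-F)>0$ for all $(A,F)\in T$. We denote by $y(T)$ the dimension of its image in $C_m$.
\end{definition}

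We start with a criterion.

\begin{lemma}\label{lem:criterion}
Let $Z$ be a family of pencils of degree at most $r-p$. Assume that:
\begin{itemize}
\item[(a)] for every $x\in C$, we have $H^1(L-x-A)=0$ for general $A\in Z$;
\item[(b)] for every family of subdivisors $T$, we have $y(T)>h^1(L-2F)$ for general $(A,F)\in T$.
\end{itemize}
Then $\Syz_p(C)=C$.
\end{lemma}

\begin{proof}
Suppose that $z\in\Syz_p(C)\setminus C$. By Lemma \ref{lem:scroll}, for each $A\in Z$ there is $D\in|A|$ with $z\in\langle D\rangle$. Choose $F\le D$ minimal with $z\in\langle F\rangle$; then $\deg F\ge2$. The pairs $(A,F)$ obtained in this way form a constructible set, which contains a family of subdivisors $T$.

Regard $z$ as a linear form on $V$, with kernel $W$. It vanishes on $H^0(L-F)$, so it comes from a linear form on $H^0(L|_F)$. By minimality, this is a full relation of $W$. Lemma \ref{lem:relations}(i) and Riemann--Roch give
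\[
y(T)\le\deg F-h^0(L-F)+h^0(L-2F)=h^1(L-2F)-h^1(L-F).
\]
This contradicts (b), so $\Syz_p(C)$ is supported on $C$.

Suppose next that the projective tangent space to $\Syz_p(C)$ at $x\in C$ contains a point $z\notin\langle2x\rangle$. By (a) and Lemma \ref{lem:scroll}, for general $A$ we have $z\in\langle D+x\rangle$, where $x\in D\in|A|$. Choose $F'\le D-x$ minimal with $z\in\langle2x+F'\rangle$. Then $F'\ne0$, and the divisors $F=x+F'$ give a family of subdivisors $T$. Apply the previous argument to $F'$ and to the restriction of $z$ to $H^0(L-2x)$. It gives
\[
y(T)\le h^1(L-2x-2F')=h^1(L-2F),
\]
again contradicting (b). So all the tangent spaces of $\Syz_p(C)$ have dimension one, and $\Syz_p(C)=C$.
\end{proof}

\begin{thm}\label{thm:pencil}
Let $d\ge2g+2$. If $C$ has a complete pencil of degree $k$ with $(2g+4)/3\le k\le r-p$, then $\Syz_p(C)=C$.
\end{thm}

Let $Z$ be a family of pencils of degree $k$, and put $j=h^1(A)=g+1-k$. The inequality $3k\ge2g+4$ says that $k\ge2j+2$. Since $t\ge k-j$, we have $2t>k$. By Lemma \ref{lem:families}(i) and \eqref{eq:conormal}, the general map $f$ is indecomposable, and
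\begin{equation}\label{eq:numbers}
t=k-j,\qquad t-1\ge k/2\ge j+1,\qquad \rk\Pi\le j .
\end{equation}

\begin{lemma}\label{lem:vanishing}
Let $M$ be a line bundle and $A\in Z$ general.
\begin{itemize}
\item[(i)] If $\deg M\ge2g+1$, then $H^1(M-A)=0$.
\item[(ii)] If $\deg M=2g+2$, then $H^0(M-2A)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $0\ne\theta\in H^0(K-M+A)$. A general $D\in|A|$ avoids the zeros of $\theta$, so $\sigma\mapsto\sum_D\Res(\sigma\theta/s_D)$ is a full relation of $H^0(M)$ on $D$. Apply Lemma \ref{lem:relations} to $\widetilde Z$. Since $2t>k$, part (ii) gives $H^0(M-2A)=0$. Part (i) then gives $t\le k-h^0(M-A)\le k-j-2$, contradicting \eqref{eq:numbers}.

(ii) Suppose that $0\ne\sigma\in H^0(M-2A)$. By (P), $\sigma\cdot H^0(K-M+2A)\subset\Pi$. By (i) and Riemann--Roch,
\[
\rk H^0(K-M+2A)=h^1(M-2A)\ge 2k-g-2=t-1>j .
\]
This contradicts \eqref{eq:numbers}.
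\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Condition (a) of Lemma \ref{lem:criterion} follows from Lemma \ref{lem:vanishing}(i). To prove (b) we may assume $d=2g+2$, since subtracting points from $L$ does not decrease $h^1(L-2F)$. Let $T\subset Z\times C_m$ be a family of subdivisors. For $(A,F)\in T$, let $E$ be the unique divisor in $|A-F|$; it has degree $k-m$. Put $y=y(T)$, and let $y'$ be the general value of $h^1(L-2F)$.

\medskip

{\bf Claim 1:} $y\ge m-1-j$ and $2y\ge m$.

\medskip

Fix a general $F$. A component of the fibre of $T$ over $F$ has dimension at least $t-1-y$, and $A\mapsto E$ maps it injectively to $C_{k-m}$. Hence $t-1-y\le k-m$, which is the first inequality. If $m=k$, this also gives $2y\ge 2t-2\ge m$.

Assume $m<k$, and choose $s\in H^0(A)$ without zeros on $F+E$. Then $\sigma\mapsto\sum_E\Res(\sigma s/s_E)$ is a full relation of $W=H^0(K-F)$ on $E$, and $\dim W(-E)=j$. By Lemma \ref{lem:relations}, according as $W(-2E)$ is zero or not,
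\[
t-1-y\le k-m-j\qquad\text{or}\qquad t-1-y\le (k-m)/2 .
\]
In the first case $y\ge m-1\ge m/2$. In the second case $y\ge m/2$, because $t-1\ge k/2$.

\medskip

{\bf Claim 2:} If $y'\ge y$, then $2y'\le m-1$.

\medskip

Take $(A,F)\in T$ general, and put
\[
N_1=L-A-F,\qquad N_2=L-2F=N_1+E .
\]
Let $U=H^0(N_1)$ and $U'=H^0(K-N_2)$. We have $h^1(N_1)\ge h^1(N_2)=y'$ and $\chi(N_1)=j+2-m$. Using Claim 1, we find
\[
\dim U\ge j+2-m+y'\ge1,\qquad\dim U'=y'\ge1 .
\]
By Lemma \ref{lem:vanishing}, the line bundles
\[
N_1-A=L-2A-F\qquad\text{and}\qquad K-N_2-A=K-L+A-2E
\]
have no sections. Hence $\rk U=\dim U$ and $\rk U'=y'$.

The space $s_EUU'$ is contained both in $H^0(N_1)\cdot H^0(K-N_1)$ and in $H^0(N_2)\cdot H^0(K-N_2)$. By (P), it annihilates the first order variations of $N_1$ and of $N_2$ along $T$. Since $2N_1-N_2=L-2A$ and $T$ dominates $Z$, it annihilates $T_AZ$. So $s_EUU'\subset\Pi$. As $j<k$, (K) and \eqref{eq:numbers} give
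\[
j\ge\rk U+\rk U'-1\ge j+1-m+2y',
\]
which proves the claim.

\medskip

If $y'\ge y$, the two claims give $m\le2y\le2y'\le m-1$. Therefore $y>y'$, which is (b).
\end{proof}

It remains to find a pencil to which Theorem \ref{thm:pencil} applies.

\begin{prop}\label{prop:existence}
Let $(2g+4)/3\le k\le g+1$. Assume that $k\ge g-2h+1$ whenever $C$ is a double cover of a curve of genus $h$. Then $C$ has a complete pencil of degree $k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k=\min\{r-p,\ g+1\}$. The inequality $3p\le3d-5g-4$ is equivalent to $r-p\ge(2g+4)/3$, and $d>2g+p-2h$ is equivalent to $r-p\ge g-2h+1$. Both lower bounds also hold for $g+1$. Apply Proposition \ref{prop:existence} and Theorem \ref{thm:pencil}.
\end{proof}

\section{Proof of Proposition \ref{prop:existence}}\label{sec:existence}

Existence results of this type have a long history; see \cite{CKM}, \cite{Ba} for degrees close to $g$, and \cite{BK} for double covers. We use the proposition only as a tool, and we prove it in the range we need.

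Put $j=g+1-k$. Then $3j\le g-1$, and $j\le2h$ for every double cover. If $j=0$, a general line bundle of degree $g+1$ will do. Assume $j\ge1$.

For a double cover $\pi:C\to\Gamma$ of a curve of genus $h$, write $\pi_*\cO_C=\cO_\Gamma\oplus\eta^{-1}$ and $B=K_\Gamma+\eta$. Then $\deg\eta=g-2h+1$, $\deg B=g-1$ and $K=\pi^*B$.

\subsection{The curve is not a double cover of a curve of genus $h<j$}

We restrict the Chern class computation behind the Brill--Noether existence theorem to a real torus. Choose smooth loops $\gamma_1,\dots,\gamma_{2j}$ in $C$ representing the first $j$ pairs of a symplectic basis of $H_1(C,\bZ)$, and constant loops $\gamma_{2j+1},\dots,\gamma_k$. They define a map $\Phi:(S^1)^{2j}\to C^k\to C_k$.

We claim that the image of $\Phi$ contains a divisor $D$ with $h^0(D)\ge2$. Otherwise $H^0(K)\otimes\cO\to\Omega^1_{C_k}$ pulls back to a surjection, whose kernel has rank $g-k=j-1$. In the usual notation \cite[VII.5]{ACGH},
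\[
c(T_{C_k})=(1+x)^{k-g+1}e^{-\theta/(1+x)} .
\]
We have $\Phi^*x=0$, because on $C^k$ the class $x$ is a sum of classes of degree two pulled back from the factors. So the $j$--th Chern class of the kernel is $\pm\Phi^*\theta^j/j!$. It is non--zero, since $\theta$ is the intersection form on $H_1(C,\bZ)$. This is impossible in rank $j-1$, and the claim follows.

For $I\subset\{1,\dots,k\}$ let $n(I)=|I\cap\{1,\dots,2j\}|$. For a family of pencils $Z$ of degree $e=|I|$, the preimage of $\widetilde Z$ in $C^I$ has real codimension $2(e-t)$. There are finitely many pairs $(I,Z)$. Move the $\gamma_i$ independently by general small diffeomorphisms of $C$. By parametric transversality, we may assume that $\prod_{i\in I}\gamma_i$ misses this preimage whenever $2(e-t)>n(I)$.

Now take $D$ as in the claim. A minimal subdivisor of $D$ with $h^0\ge2$ defines a complete pencil. Any family $Z$ containing this pencil satisfies
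\[
2(e-t)\le\min\{e,2j\}.
\]
Thus $2t\ge e$. If $2t=e$, then $t\le j$, and Lemma \ref{lem:families}(ii) produces a double cover with $h=t-1<j$, which is excluded. So $2t>e$. By Lemma \ref{lem:families}(i), there is a complete pencil $A$ of degree $e\le k$ with $H^0(K-2A)=0$.

If $e<k$, we raise the degree by one as follows. For general $x\in C$ we have $h^0(A+x)=2$. The scheme $W^1_e$ is smooth of dimension $2e-g-2$ at $A$. Hence the points of $W^1_{e+1}$ near $A+x$ which have a base point depend on at most $2e-g-1$ parameters. But $W^1_{e+1}$ has dimension at least $2e-g$ at $A+x$. So there are complete pencils $A_1$ arbitrarily close to $A+x$, and $H^0(K-2A_1)=0$ by semicontinuity. Repeating this step we reach degree $k$.

\subsection{The curve is a double cover of a curve of genus $h<j$}

Put $i=2h-j$ and $e=k-2h-2$. Then
\[
0\le i<h,\qquad e\ge2,\qquad e+i=g-1-2j>h .
\]
Choose $E\in C_e$ and $R\in\Gamma_i$ general, and $P\in\Pic^{h+1}(\Gamma)$ with $2P=\eta-\pi_*E+R$. Since $e+i\ge h$, the line bundle $P$ is general, so it is a non--special complete pencil. Put $A=\pi^*P$.

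All sections of $K-A$ and of $K-2A$ are pulled back from $B-P$ and $B-2P$ respectively. Therefore
\[
h^0(K-A-E)=h^0(K_\Gamma+P-R)=j ,
\]
so that $h^0(A+E)=2$. Similarly, for $E'\le E$ of degree $e'$,
\[
h^0(K-2A-E')=h^0\big(K_\Gamma+\pi_*(E-E')-R\big)=
\begin{cases}h-i-1+e-e'&\text{if }e'<e,\\ h-i&\text{if }e'=e.\end{cases}
\]
By the base point free pencil trick, this is the dimension of the kernel of the Petri map of $A+E'$. So the tangent space to $W^1_{2h+2+e'}$ at $A+E'$ has dimension $h+e'$ if $e'<e$, and $h+e+1$ if $e'=e$.

The map $(P_1,E_1)\mapsto\pi^*P_1+E_1$ is an immersion at $(P,E')$. Indeed, the anti--invariant differentials $\pi^*H^0(B)$ annihilate $\pi^*H^1(\cO_\Gamma)$, and they separate the points of $E$ because $\deg(B-\pi_*E)=2h+j$. Let $X_{E'}$ be the image germ, which is smooth of dimension $h+e'$. For $E'<E$ it follows that $X_{E'}$ is the whole germ of $W^1_{2h+2+e'}$ at $A+E'$.

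Near $A+E$, the scheme $W^1_k$ is defined in $\Pic^k(C)$ by $2j$ equations. So it lies in a smooth germ of dimension $h+e+1$, where it is defined by $h-i$ equations without linear terms. In this germ $X_E$ is a smooth hypersurface $\{\varepsilon=0\}$, and the equations have the form $\varepsilon g_1,\dots,\varepsilon g_{h-i}$ with $g_a(A+E)=0$. The germ
\[
X'=\{g_1=\dots=g_{h-i}=0\}\subset W^1_k
\]
has dimension at least $e+i+1$.

At a point $\pi^*P_1+E_1$ of $X'\cap X_E$, the tangent space to $W^1_k$ still has dimension $h+e+1$. By the computation above, $B-2P_1-\pi_*E_1$ is then special. This means that $2P_1+\pi_*E_1-\eta$ is effective, of degree $i$. Hence $\dim(X'\cap X_E)\le e+i$, and $X'\not\subset X_E$.

Take a sequence $A_n\in X'\setminus X_E$ converging to $A+E$. Suppose that infinitely many $A_n$ have a non--zero base divisor $F_n$. After passing to a subsequence, $F_n\to F$ with $0<F\le E$. Then $A_n-F_n\in X_{E-F}$ for large $n$, so $A_n\in X_E$, a contradiction. Thus $A_n$ is a complete pencil of degree $k$ for large $n$. This completes the proof of Proposition \ref{prop:existence}. \qed

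\section{The exceptional cases}\label{sec:excepted}

\subsection{Trigonal curves}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $n\in\{0,1\}$ be congruent to $g$ modulo $2$, and put
\[
b=(g+2-3n)/2,\qquad\mu=\lceil g/3\rceil,\qquad\epsilon=3\mu-g .
\]
On the Hirzebruch surface $S=\mathbf{F}_n$, let $\mathfrak f$ be a fibre and $\mathfrak s$ a section with $\mathfrak s^2=n$. A smooth curve $C$ in the very ample system $|3\mathfrak s+b\mathfrak f|$ is trigonal of genus $g$.

Put $H=2\mathfrak s+(\mu-n)\mathfrak f$, so that $H\cdot C=2g+2+\epsilon$. The line bundle $H-C$ has degree $-1$ on the fibres, hence $H^0(S,H)=H^0(C,H|_C)$. Let $G$ consist of $\epsilon$ general points of $C$, and let $L=H|_C-G$. Then $d=2g+2$, and $V$ is the space of sections of $H$ vanishing on $G$.

We have $2H-C=\mathfrak s+c\mathfrak f$, where $2c=\mu+\epsilon-n-2\ge-2$. So $h^0(2H-C)=2c+n+2=\mu+\epsilon$. No non--zero section of $2H-C$ vanishes on $C$, so $G$ imposes independent conditions on these sections. A quadric in $I_{C,2}$ gives a section of $2H$ which vanishes on $C$ and is singular on $G$. Its image in $H^0(2H-C)$ therefore vanishes on $G$. Thus $\dim U\le\mu$ in Lemma \ref{lem:surface}, and $\Syz_{\mu+1}(C)$ contains the image of $S$. This image is a surface, because $S$ cannot dominate $C$.

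Finally, a double cover with $d\le2g+p-2h$ would have $2h\le\mu-1$. The Castelnuovo--Severi inequality would give $g\le2h+2\le\mu+1$, which is false for $g\ge3$.
\end{proof}

\subsection{Double covers}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Embed $C$ in the ruled surface $S=\bP(\pi_*L)$, with tautological class $H$. Then $H^0(S,H)=V$ and $H^2=d-g-1+2h$. The line bundle $2H-C$ is pulled back from a line bundle on $\Gamma$ of degree $2H^2-d=d-2g-2+4h\ge4h$. Hence $h^0(2H-C)=d-2g-1+3h$. If $d\le2g+p-3h$, we conclude by Lemma \ref{lem:surface}.

For large $d$ we work on the symmetric product, following Voisin \cite{Vo} and Ein--Lazarsfeld \cite{EL}. Put $k=r-p\le g-2h$. We may assume $k\ge1$, since otherwise $K_{p,1}(C)=0$. Let $\cN_L$ be the determinant of the tautological bundle of $L$ on $C_k$. We recall from \cite[\S1]{EL} that $H^0(\cN_L)=\wedge^kV$, and that the higher cohomology of a fixed coherent sheaf twisted by $\cN_L$ vanishes once $d$ is large.

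Let $\pi^*q=x+x'$ be a reduced fibre, and let $B$ be as in Section \ref{sec:existence}. For $D\in C_k$ we have $\deg(B-\pi_*D)\ge2h-1$. So the spaces $H^0(B-\pi_*D)\subset H^0(B+q-\pi_*D)$ are the fibres of vector bundles $\cM\subset\cM'$ on $C_k$. Evaluation at $q$ gives an exact sequence
\[
0\to\cM\otimes\cN_L\to\cM'\otimes\cN_L\to\cN_{L-x-x'}\to0 .
\]
Take $d$ so large that $H^1(\cM\otimes\cN_L)=0$ for all $k\le g-2h$. Then every $w\in\wedge^kH^0(L-x-x')$ lifts to $\cM'\otimes\cN_L$. Pulling back by $\pi$ and rescaling, we get $\Omega\in\wedge^kV\otimes H^0(K+x+x')$ with residues $w$ at $x$ and $-w$ at $x'$. By the definition of $\cM'$, it satisfies $\iota_u\Omega(u)=0$ for $u\in C$. Here points are lifted to $V^\vee$, and $\iota$ denotes contraction.

Let $\gamma\in\wedge^pV\otimes V$ represent a syzygy, so that $\iota_u\gamma(u)=0$ for $u\in C$. Fix $0\ne v\in\wedge^{r+1}V$. As $\gamma(u)\wedge\Omega(u)\in\wedge^rV$ is annihilated by $\iota_u$, it equals $\psi(u)\,\iota_uv$ for some $\psi\in H^0(K+x+x')$. The two residues of $\psi$ are opposite. Hence, for some $a\in\bC$,
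\[
\gamma(x)\wedge w=a\,\iota_xv,\qquad\gamma(x')\wedge w=a\,\iota_{x'}v .
\]
Contract the first equality with $x'$, the second with $x$, and add. We get $\beta\wedge w=0$, where
\[
\beta=\iota_{x'}\gamma(x)+\iota_x\gamma(x')\in\wedge^{p-1}H^0(L-x-x').
\]
This holds for all $w$, and $h^0(L-x-x')=(p-1)+k$. Therefore $\beta=0$. So the quadratic map $u\mapsto\iota_u\gamma(u)$, which is $\pm\delta(\gamma)$, vanishes on the line $\langle x+x'\rangle$. The remaining fibres follow by continuity.
\end{proof}

\subsection{The second syzygy scheme}

\begin{proof}[Proof of Corollary \ref{cor:p=2}]
Theorem \ref{thm:main} applies if $d\ge2g+3$. It also applies if $d=2g+2$, $g\ge4$ and $C$ is not hyperelliptic. If $d=2g+2$ and $C$ is hyperelliptic, then $\Syz_2(C)$ is the scroll by Lemma \ref{lem:scroll}(i) and Theorem \ref{thm:sharp}(ii), as already observed in \cite{ABS24}.

There remain plane quartics with $d=8$. If $L=2K$, apply Lemma \ref{lem:surface} to $S=\bP^2$ and $H=\cO(2)$. It shows that $K_{2,1}(C)$ is the space of linear syzygies of the Veronese surface. This surface satisfies $(N_2)$, so it equals its second syzygy scheme by \cite[Proposition 2]{ABS19}.

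If $L\ne2K$, we apply Lemma \ref{lem:criterion} to $Z=\{K-u:\ u\in C\}$. Condition (a) holds because $L-x-A$ has degree $4$ and differs from $K$ for general $A$. A given divisor of degree at least two is contained in members of only finitely many of these pencils, so $y(T)\ge1$. It is thus enough to show that $h^1(L-2F)=0$ for general $(A,F)\in T$. If $m=2$, this fails only when $2F=L-K$, which has finitely many solutions $F$. If $m=3$, then $F\in|K-u|$ and $h^1(L-2F)=h^0(3K-L-2u)$. Since $3K-L\ne K$, we have $h^0(3K-L)=2$, and so $h^0(3K-L-2u)=0$ for general $u$.
\end{proof}

\begin{rem}
Outside the two exceptions of Corollary \ref{cor:p=2}, the map $\phi:K_{2,1}(C)\otimes V^\vee\to I_{C,2}$ is even surjective, as in the cases treated in \cite{ABS24}. Indeed, the coordinate ring of $C$ is Koszul for $d\ge2g+2$ \cite{Bu}. So the relations among the quadrics are generated by linear relations and Koszul relations \cite[Proposition 2.8]{Ma}. A non--zero linear form on $I_{C,2}$ vanishing on the image of $\phi$ would then induce a surjection $\mathcal I_C\to\cO_C(-2)$ which vanishes on the ideal sheaf of $\Syz_2(C)$. This is impossible if $\Syz_2(C)=C$.
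\end{rem}

\section{General curves}\label{sec:general}

In this section $C$ is general of genus $g\ge3$, and $k=\lfloor(g+3)/2\rfloor$ is its gonality. Every $A\in W^1_k(C)$ is a complete pencil; we denote the associated map by $f_A$.

\begin{lemma}\label{lem:separation}
For every $\xi\in C_2$ there is $A\in W^1_k(C)$ with $h^0(A-\xi)=0$.
\end{lemma}

\begin{proof}
\emph{Odd genus.} Here $Z=W^1_k(C)$ is a smooth curve. By Fulton--Lazarsfeld \cite{FL}, it is the degeneracy locus of a map of vector bundles $\mathcal E\to\mathcal F$ on $J=\Pic^k(C)$ with $\mathcal E^\vee\otimes\mathcal F$ ample, and such loci are connected when their expected dimension is positive. This applies on every connected finite \'etale cover of $J$. Hence $H_1(Z,\bZ)\to H_1(J,\bZ)$ is surjective, and $\Pic^0(J)\to\Pic^0(Z)$ is an embedding.

Let $\cP$ be the restriction to $Z\times C$ of a Poincar\'e bundle. By the autoduality of the Jacobian, $x\mapsto\cP_x$ embeds $C$ in $\Pic(Z)$. Moreover, $a+b\mapsto\cP_a\otimes\cP_b$ is injective on $C_2$, since $C$ is not hyperelliptic.

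The determinant of the evaluation map $\mathrm{pr}_*\cP\to\mathrm{pr}_*(\cP|_{Z\times\xi})$ vanishes at $A$ exactly when $h^0(A-\xi)>0$. Suppose that it vanishes identically. Since the pencils have no base points, the image is then a line bundle on $Z$ whose pull--back is $\cP|_{Z\times\xi}$. The embedding $C\to\Pic(Z)$ would be constant on $\xi$, which is absurd. This proves the lemma in odd genus.

We record two consequences, still in odd genus. Let $\Delta_\xi\subset Z$ be the divisor of the determinant. Its class is $\cP_a\otimes\cP_b\otimes\det(\mathrm{pr}_*\cP)^{-1}$ for $\xi=a+b$. Therefore:
\begin{itemize}
\item[(1)] The divisors $\Delta_\xi$ are pairwise distinct and have the same degree $n$. In particular $n\ge2$.
\end{itemize}
The curves $\Gamma_A=\{\xi:\ A\in\Delta_\xi\}\subset C_2$ are reduced, so $\Delta_{a+b}$ is reduced for general $a,b$, by generic smoothness.
\begin{itemize}
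\item[(2)] For general $a,b$, the $n$ curves $\Gamma_A$ through $a+b$ do not all have the same tangent line there.
\end{itemize}
Otherwise the $n$ foliations which these curves define near $a+b$ would coincide, and two curves $\Gamma_A,\Gamma_{A'}$ with $A\ne A'$ would share a component. Then $f_A$ and $f_{A'}$ would factor through a common map of degree at least two. Its target is rational because $C$ is general, so the minimality of $k$ would give $A=A'$.

\medskip

\emph{Even genus.} Let $C'$ be a general curve of genus $g-1$; it has the same gonality $k$. Let $C''$ be obtained from $C'$ by identifying two general points $a,b$. The maps $f_A$ with $A\in\Delta_{a+b}$ descend to $C''$. We claim that their product $C''\to(\bP^1)^n$ is an embedding.

A subscheme of length two of $C''$ is either the image of some $\xi\in C'_2$ with $\xi\ne a+b$, or a tangent vector at the node. If all the $f_A$ contracted such a $\xi$, then $\Delta_\xi\ge\Delta_{a+b}$, contradicting (1). At the node, the kernel of $df_A$ in $T_aC'\oplus T_bC'$ is obtained from the tangent line to $\Gamma_A$ by changing the sign of one coordinate. By (2), these kernels have zero intersection. This proves the claim.

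Each $f_A^*\cO(1)$ is an isolated point of $W^1_k(C'')\subset\Pic^k(C'')$, with $h^0=2$, and the Brill--Noether number is zero. By the dimension bound for determinantal loci, all the $f_A$ extend over a finite cover of the versal deformation of $C''$. Their product remains an embedding on nearby fibres. So a general curve of genus $g$ is embedded by its pencils of degree $k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We have $p\le r-k$ and $d\ge2g-1+2k$. Hence every effective divisor of degree at most $2k$ imposes independent conditions on $V$. So $\langle D\rangle\cap\langle D'\rangle=\langle\gcd(D,D')\rangle$ whenever $\deg\mathrm{lcm}(D,D')\le2k$.

Let $z\in\Syz_p(C)$. By Lemma \ref{lem:scroll}, for every $A\in W^1_k(C)$ there is $D_A\in|A|$ with $z\in\langle D_A\rangle$. Then $z\in\langle\gcd_AD_A\rangle$. This divisor has degree at most one by Lemma \ref{lem:separation}, so $z\in C$.

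For $x\in C$, take $D_A\in|A|$ containing $x$. The line bundles $L-A$ are base point free, so the projective tangent space to $\Syz_p(C)$ at $x$ lies in every $\langle D_A+x\rangle$. All the divisors $D_A+x$ contain $2x$, so the least common multiple of two of them has degree at most $2k$. The tangent space therefore lies in $\langle x+\gcd_AD_A\rangle=\langle2x\rangle$, and $\Syz_p(C)=C$.
\end{proof}

\end{document}
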